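# The Kauffman model on small-world topology is chaotic below the mean-field threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the damage-spreading transition of the quenched Kauffman model on a square lattice whose inputs are rewired with probability $q$ close to 1. We prove that the critical point lies strictly below its infinite-range value. The shift is $(1-q)^2$ times a diverging factor that lies between two powers of $\log\frac1{1-q}$. Adding long-range connections can therefore freeze a chaotic network. Outside narrow windows around the transition we obtain the exponents $\beta=1$ and $\gamma=2$.

## 1 Introduction

Kauffman's random Boolean networks [1] have a frozen phase, in which a small perturbation stays small, and a chaotic phase, in which it invades the system. Ferraz and Herrmann [2] simulated this transition on the small-world topology of Watts and Strogatz [3]. They found that rewiring moves the critical point down towards its infinite-range value, and they proposed a new universality class. The purpose of this paper is to treat the strongly rewired end of this crossover rigorously. We show that the critical point overshoots the infinite-range value and approaches it from below.

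We first recall the model. Each of the $N=L^2$ sites of a periodic square lattice carries a spin $\sigma_i\in\{0,1\}$ and has four inputs, initially its nearest neighbours. Each input is independently redirected, with probability $q$, to a uniformly chosen site. The spins evolve by

$$\sigma_i(t+1)=f_i\big(\sigma_{j_1(i)}(t),\dots,\sigma_{j_4(i)}(t)\big).$$

The entries of the rules $f_i$ are independent and equal 1 with probability $p\in(0,1/2]$. Rules and inputs are quenched. We write

$$\lambda=8p(1-p),\qquad p_*=\frac{2-\sqrt2}{4}\approx0.146,\qquad \eta=1-q,\qquad \ell=\log(1/\eta),$$

so that $\lambda=1$ at $p=p_*$.

For $q=1$ the annealed approximation [4] gives $p_c=p_*$, which is exact when $N\to\infty$ first [5]. Later rigorous and exact treatments [6–9] also concern random wiring. For a general graph, Pomerance et al. [10] derived an eigenvalue criterion by redrawing the rules at each step. They proposed it for quenched networks with few short loops, and here it would give $p_c=p_*$ for every $q$. The closest indication of our result is numerical. In a related model, Lu and Teuscher [11] observed that short loops retain damage, and that local links lower the connectivity at which the damage from one flip is independent of $N$. We know of no earlier proof locating the transition for $q<1$.

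The mechanism is as follows. Pairs of sites that read each other have density of order $\eta^2$, and some of them add up their input modulo 2. Near $p_*$ these pairs generate a background with many different periods. The background cuts a lasting damage into many separate pulses, and other pairs turn each pulse back into a lasting damage.

## 2 'Damage Spreading' on the Rewired Square Lattice

We run two copies $\sigma,\rho$ on the same network. The state $\sigma(0)$ is uniform. Each site is independently *flagged* with probability $\varepsilon\le1/2$, and $\rho(0)$ differs from $\sigma(0)$ exactly at the flagged sites.

Let $d_N(t)$ be the expected fraction of sites where the copies differ. Let $d_N(\infty)$ be its long-time average, and let $d(t)=\lim_N d_N(t)$. The order parameter and the susceptibility are

$$\psi=\lim_{\varepsilon\to0}\lim_{t\to\infty}d(t),\qquad \chi=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{d_N(\infty)}{\varepsilon}.$$

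We do not assume that these limits exist. Our lower bounds hold for the lower limits, and our upper bounds for the upper limits. The letters $c,C$ denote positive absolute constants, while $C'$ may depend on $p$ and $q$ but not on $\varepsilon$.

**Theorem.** *The following hold for every sufficiently small fixed $\eta>0$.*

*(a) If $p\ge p_*-c\,\eta^2\ell/\log\ell$, then $\psi\ge c\,\eta^2\ell/\log\ell$ and $\chi=\infty$.*

*(b) If $p\le p_*-\eta^2\ell^{20}$, then $\psi=0$ and $\chi<\infty$.*

*(c) If $p\ge p_*+\eta^2\ell^{20}$, then $c(p-p_*)\le\psi\le C(p-p_*)$.*

*(d) If $C\eta\le p_*-p\le c$, then $c\,\eta^2(p_*-p)^{-2}\le\chi\le C\eta^2(p_*-p)^{-2}$.*

Whether $p_c$ is defined by the onset of $\psi>0$ or of $\chi=\infty$, it follows that

$$c\,\eta^2\frac{\ell}{\log\ell}\;\le\;p_*-p_c(q)\;\le\;\eta^2\ell^{20}.\tag{1}$$

In particular, $p_*$ may be replaced by $p_c(q)$ in the conclusions of (c) and (d).

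The proofs use the local structure of the network. The *cluster* of a site $o$, called the root, consists of the sites reached from $o$ along unrewired inputs. The rewired inputs of the cluster are its *feeds*. When the cluster is explored, its first $m$ unrewired inputs occur among the first $4m$ inputs examined. Hence

$$\Pr(\text{at least $m$ unrewired inputs})\le\binom{4m}{m}\eta^m\le(16\eta)^m.\tag{2}$$

Each feed leads to a uniform site, which has its own cluster. With probability tending to 1 as $N\to\infty$, the clusters in any fixed number of such generations are disjoint and do not wrap around the lattice. They can thus be coupled with those of an infinite network in which every feed is the root of an independent copy of the whole. We work on this infinite network, where $d(t)=\Pr(\sigma_o(t)\ne\rho_o(t))$.

A cluster is *simple* if it has no unrewired input (a singleton, probability $q^4$) or exactly one (probability $4\eta q^7$). At each site of a simple cluster, the rule, the initial data and the four input subnetworks are independent. All other clusters are *complex*. Their total probability is at most $256\eta^2$.

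## 3 The Chaotic Phase

### Parities

In this section $p\ge1/10$. An *index* is an element of $\{\sigma,\rho\}\times\{0,1,\dots\}$, which selects a copy and a time. The *parity* of a site on a finite index set $A$ is the sum modulo 2 of its selected spins. Let $a_A(t)$ be the probability that the root has parity 1 on the shifted set $A+t$. Thus $d=a_A$ for $A=\{(\sigma,0),(\rho,0)\}$. We call a set *even* if it is nonempty and has even size.

**Lemma 1.** *Condition on the input histories of a site in a simple cluster, and consider the probability that it has parity 1 on $A+1$. If $|A|$ is odd, this probability is at least $p$. If $A$ is even, it is at least $\lambda/4$ whenever (i) some input, or (ii) the product of two inputs, has parity 1 on $A$.*

*Proof.* Each index of $A$ selects an input pattern. Suppose $j$ patterns occur an odd number of times. The output parity is then a sum of $j$ independent rule entries, so it equals 1 with probability $(1-(1-2p)^j)/2$. We have $j\equiv|A|\pmod 2$, and either (i) or (ii) excludes $j=0$. ∎

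Fix a cap $\kappa$ and write $\tilde a=\min(a,\kappa)$. Let $A$ be even, and let the four inputs have parity 1 with probabilities $a_1,\dots,a_4$. Case (i) then contributes at least

$$\frac\lambda4\Big(1-\prod_i(1-\tilde a_i)\Big)\ge\lambda(1-2\kappa)\,\frac14\sum_i\tilde a_i.\tag{3}$$

Call $\kappa$ *admissible* if $\max(256\eta^2,1-\lambda)\le\kappa\le1/100$. Then $\lambda(1-2\kappa)\ge1-3\kappa$. Applying (3) to both kinds of simple cluster gives, for $a=a_A$ and $t\ge2$,

$$a(t)\ge\mu_1\tilde a(t-1)+\mu_2\tilde a(t-2)+s(t),\tag{4}$$

where

$$\mu_1=(1-6\kappa)(q^4+3\eta q^7),\qquad\mu_2=(1-6\kappa)\eta q^7,\qquad 1-7\kappa\le\mu_1+\mu_2\le1-6\kappa.$$

The *source* $s(t)\ge0$ collects the contributions not yet counted. These come from complex clusters, and from singletons for which (ii) holds but (i) does not.

In the next two lemmas the hypotheses hold from some time $t_1$ on. "Eventually" means from time $t_1+T$ on, where $T$ depends only on the parameters $\kappa,\tau,D,M$.

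**Lemma 2.** *Let a nonnegative sequence $a$ satisfy (4) with $\kappa$ admissible. Suppose $s(t)+s(t-\tau)\ge s$, where $\tau\ge0$ and $\tau(\kappa+\eta)\le1/20$. Then eventually $a(t)\ge\frac1{24}\min(s/\kappa,\kappa)$.*

*Proof.* The first two terms on the right of (4) total at most $\kappa-6\kappa^2$. Therefore

$$\tilde a(t)\ge\mu_1\tilde a(t-1)+\mu_2\tilde a(t-2)+\min(s(t),6\kappa^2).$$

The sum $Y(t)=\tilde a(t)+\tilde a(t-\tau)$ satisfies the same inequality with last term $\min(s,6\kappa^2)$. So eventually $Y\ge\min(s,6\kappa^2)/(8\kappa)$. Also $\tilde a(t)\ge\mu_1^\tau\tilde a(t-\tau)\ge\tilde a(t-\tau)/2$, whence $\tilde a\ge Y/3$. ∎

The next lemma shows that a fluctuating background makes parity probabilities add up.

**Lemma 3.** *Let $A$ be even with $|A|\le2M$, and let $\kappa=D/(150M)$ be admissible, with $D\le1$. Let $\omega$ map the even subsets of $A$ to $[0,\kappa]$ and be subadditive under disjoint unions. Suppose that*

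- *$a_B(t)\ge\omega(B)$ for every pair $B\subseteq A$;*
- *every larger even $B\subseteq A$ with $\omega(B)>0$ contains a pair $B_0$ with $a_{B_0}(t)\ge D$.*

*Then eventually $a_A(t)\ge\omega(A)/3$.*

*Proof.* We show by induction on $j$ that eventually $a_B\ge(1-1/M)^{j-1}\omega(B)$ whenever $|B|=2j$. This suffices because $(1-1/M)^{M-1}>1/3$. The case $j=1$ is assumed.

Let $j\ge2$ and $\omega(B)>0$, and put $b=(1-1/M)^{j-2}\omega(B)$. By induction and subadditivity, eventually $a_{B'}+a_{B''}\ge b$ for every partition of $B$ into even sets $B',B''$.

Consider a singleton whose first two inputs are $u$ and $v$, with all sets shifted by $t-1$. Suppose $a_B(t-1)\le b$. With probability at least $D-\kappa\ge D/2$, the input $v$ takes both values on $B_0$ and has parity 0 on $B$. The subsets $B'=\{v=1\}$ and $B''=\{v=0\}$ of $B$ are then even. Given $v$, the input $u$ has parity 1 on both of them with probability

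$$\tfrac12(a_{B'}+a_{B''}-a_B)\ge\tfrac12(b-a_B).$$

The other two inputs have parity 0 on $B$ with probability at least $(1-\kappa)^2$.

On this event all four inputs have parity 0 on $B$, while the product $uv$ has parity 1. So (ii) holds and (i) does not. Put $z=\max(b-a_B,0)$. We obtain

$$s(t)\ge q^4\cdot\frac\lambda4\cdot\frac D2\cdot(1-\kappa)^2\,\frac{z(t-1)}2\ge\frac D{20}\,z(t-1),$$

which holds trivially if $a_B(t-1)>b$. Since $\tilde a_B\ge b-z$, inequality (4) gives

$$z(t)\le7\kappa b+(\mu_1-D/20)\,z(t-1)+\mu_2z(t-2).$$

The two coefficients are nonnegative and total at most $1-D/20$, and $z\le b$ always. So eventually $z\le150\kappa b/D=b/M$, which completes the induction. ∎

### The background

An *accumulator* is a complex cluster $\{o,y\}$ whose two sites read each other, with their other six inputs rewired. The site $y$ copies $o$, and $o$ computes $y\oplus u$ for a specified feed $u$. In either copy the spins obey

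$$o(t+2)=o(t)\oplus u(t+1).\tag{5}$$

An accumulator has probability at least $c_0\eta^2$, for an absolute constant $c_0\in(0,1)$. The same bound holds for two sites that simply copy each other. Such a pair keeps its initial damage, so

$$d(t)\ge c_0\eta^2\varepsilon\quad\text{for all }t.\tag{6}$$

Set

$$M=\Big\lfloor\frac{\ell}{4\log\ell}\Big\rfloor,\qquad\kappa_0=\frac{c_0M\eta^2}{144}.$$

Under the hypothesis of (a), with $c$ small, we have $1-\lambda\le\kappa_0$. For small $\eta$, every cap in $[\kappa_0,1/100]$ is then admissible.

**Lemma 4.** *Under the hypothesis of (a), for all large $t$ and all $1\le m\le M$,*

$$\Pr\big(\sigma_o(t)\ne\sigma_o(t+2m)\big)\ge150M^3\eta^2.$$

*Proof.* Put $\theta=c_0\eta^2/(450\cdot24^2M)$ and $D_k=\theta^{1-2^{-k-1}}$. Then $D_{-1}=1$, $D_k^2=\theta D_{k-1}$, and $D_k$ decreases with $k$. For $2^k\le M$ and small $\eta$,

$$D_k\ge\theta\,\eta^{-1/M}\ge\theta\ell^4\ge150M^3\eta^2.$$

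Together with $D_0\le\eta$, this makes the caps used below admissible. We prove the lower bound $D_k$ when $m$ is $2^k$ times an odd number, by induction on $k$.

Let $A=\{(\sigma,2j):0\le j<m\}$. We claim that for large $t$

$$a_A(t)\ge D_{k-1}/(450M).\tag{7}$$

If $k=0$, then $|A|$ is odd, and Lemma 1 gives $a_A\ge q^4p$, which is enough.

If $k\ge1$, divide $A$ into classes according to $j$ modulo $2^k$. Every class has odd size. Put $\omega(B)=D_{k-1}/(150M)$ if $B$ meets some class in an odd number of indices, and $\omega(B)=0$ otherwise. This function is subadditive, and $\omega(A)>0$. An even set with $\omega(B)>0$ contains two indices from different classes. Their lag is $2m'$ with $m'<M$ and $2^k\nmid m'$. By induction this pair has parity probability at least $D_{k-1}$. Lemma 3 with $D=D_{k-1}$ proves (7).

By (5), an accumulator has $\sigma_o(t)\ne\sigma_o(t+2m)$ exactly when its feed has parity 1 on $A+t+1$. So the source in (4) for the pair $\{(\sigma,0),(\sigma,2m)\}$ is at least

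$$c_0\eta^2D_{k-1}/(450M)=(24D_k)^2.$$

Lemma 2 with $\kappa=24D_k$ and $\tau=0$ gives the bound $D_k$. ∎

### Proof of (a)

We first compare the two copies at different times. Their initial states can be generated from one uniform configuration by flipping each spin of each copy independently with probability $\varepsilon'$, where $2\varepsilon'(1-\varepsilon')=\varepsilon$. Given this configuration, the wiring and the rules, the copies are independent and identically distributed. Let $x_t$ be the conditional mean of $\sigma_o(t)$. Then

$$\Pr\big(\sigma_o(t)\ne\rho_o(t')\big)=\frac{d(t)+d(t')}2+\mathbb E(x_t-x_{t'})^2\ge\frac{d(t)+d(t')}2.\tag{8}$$

Suppose $d(t)\ge b$ for all $t\ge t_1$, where $b\le M\eta^2$ and $t_1$ is large enough for Lemma 4. Apply Lemma 3 with

$$A=\{\sigma,\rho\}\times\{0,2,\dots,2M-2\},\qquad D=150M^3\eta^2,\qquad\omega(B)=b|B|/2.$$

The cap is $M^2\eta^2\ge\omega(A)$. Pairs within one copy have parity probability at least $D$ by Lemma 4, and every larger set contains such a pair. Mixed pairs have parity probability at least $b$ by (8). Hence eventually $a_A\ge Mb/3$.

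If the feed of an accumulator has parity 1 on $A+t+1$, then by (5) the root is damaged at exactly one of the times $t$ and $t+2M$. The source in (4) for $d$ therefore eventually satisfies

$$s(t)+s(t-2M)\ge c_0\eta^2Mb/3=48\kappa_0b.$$

Lemma 2 with $\kappa=\kappa_0$ and $\tau=2M$ gives $d(t)\ge\min(2b,\kappa_0/24)$, after a delay independent of $b$, $t_1$ and $\varepsilon$. Starting from (6) and iterating, we obtain

$$d(t)\ge\kappa_0/24\quad\text{for all }t\ge T_\varepsilon=\lceil C'\log(1/\varepsilon)\rceil.\tag{9}$$

This is the bound on $\psi$.

For $\chi$ the limit $t\to\infty$ comes first, so we need a structure that stores the damage present at time $T_\varepsilon$ for ever. Let $n=\lceil\sqrt{T_\varepsilon}\rceil+1$ and consider the following $4n+5$ sites.

- The rectangles $\{-1,0\}\times\{0,\dots,n-1\}$ and $\{1,2\}\times\{1,\dots,n+1\}$ form rings of lengths $2n$ and $2n+2$. Each ring site copies its predecessor, with one exception. The site $(0,1)$, which follows $(0,0)$, computes "$(0,0)$ and not $(1,1)$".
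- The site $(1,0)$ computes the product of $(0,0)$, $(1,1)$ and a feed $u$.
- The site $(2,0)$ computes "$(1,0)$ or $(3,0)$", and $(3,0)$ copies $(2,0)$.

Unused inputs are rewired, and none of these sites is flagged. Initially each ring holds a single 1, and all other spins are 0. The two 1's are placed so that they reach $(0,0)$ and $(1,1)$ at time $T_\varepsilon$.

Since $\operatorname{lcm}(2n,2n+2)>T_\varepsilon$, this is their first coincidence, and it erases the 1 of the first ring. The feed is thus read exactly once. From then on $(2,0)$ displays $u(T_\varepsilon)$ at every second step, whatever the rest of the network does.

The structure has probability at least $e^{-C'n}$. As $N\to\infty$, its feed is damaged at time $T_\varepsilon$ with conditional probability $d(T_\varepsilon)$. By (9),

$$\liminf_N d_N(\infty)\ge\exp\big(-C'\sqrt{\log(1/\varepsilon)}\big).\tag{10}$$

As $\varepsilon\to0$ this exceeds every positive power of $\varepsilon$, so $\chi=\infty$. ∎

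## 4 The Frozen Phase

We adapt the frozen-core recursion of Flyvbjerg [12], and the related forcing arguments of [6, 7], to a periodic background. If all but $k$ inputs of a site are held fixed, its rule is non-constant with probability

$$\alpha_k=1-p^{2^k}-(1-p)^{2^k}.$$

At $p=p_*$ we have $\alpha_1=1/4$, $\alpha_2=15/32$, $\alpha_3=1471/2048$ and $\alpha_4<0.93$. Thus $\alpha_k\le k/4-1/32$ for $k\ge2$. The $\alpha_k$ are continuous and nondecreasing in $p\le1/2$. So there is an absolute $c_1>0$ such that, for $p\le p_*+c_1$,

$$\alpha_k\le\Lambda k/4-\mathbf 1_{k\ge2}/64,$$

where $\Lambda$ is the value of $\lambda$ at $\max(p,p_*-c_1)$. We assume $p\le p_*+c_1$ throughout this section.

Consider any property that a site of a simple cluster has with conditional probability at most $\alpha_k$ when exactly $k$ of its inputs had it one step earlier. Suppose the inputs have it independently, with probabilities at most $x$. Since $\alpha_k$ increases with $k$, the site has it with probability at most $\Lambda x-x^2/64$. So if $x$ bounds the probability for feeds at the two preceding times, simple clusters contribute at most

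$$\max(\Lambda,\Lambda^2)\,x-x^2/100.\tag{11}$$

Call a site *$\tau$-restless* at time $t$ if its spin in the copy $\sigma$ is not constant along $t,t+\tau,t+2\tau,\dots$. This is a property of the above kind. Let $w_\tau(t)$ be its probability at the root. Set

$$Q=\operatorname{lcm}(1,\dots,16)=720720,\qquad n=\lceil\log_2\ell\rceil,\qquad\Theta=(\Lambda-1)_++\eta^2Q^n.$$

Since $Q<2^{20}$, we have $Q^n=o(\ell^{20})$.

**Lemma 5.** *For all large $t$, $w_{Q^n}(t)\le C\Theta$.*

*Proof.* Let $W_k=\limsup_t w_{Q^k}(t)$. A union bound over the residue classes of time shows that a feed fails to be eventually $Q^k$-periodic with probability at most $Q^kW_k$.

A cluster with at most three unrewired inputs has at most 16 states and 16 feeds. Suppose these feeds are eventually $Q^k$-periodic. The state of the cluster, sampled every $Q^k$ steps, then eventually evolves by a fixed map. So the cluster is eventually $Q^{k+1}$-periodic. Larger clusters have probability at most $C\eta^4$ by (2).

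Adding these contributions to (11) gives, for $k<n$,

$$W_{k+1}^2\le C\big((\Lambda-1)_+W_{k+1}+\eta^2Q^kW_k+\eta^4\big)\le C\Theta\,(W_{k+1}+W_k+\Theta).$$

Hence $y_k=\max(1,W_k/\Theta)$ satisfies $y_{k+1}\le C\sqrt{y_k}$. Since $y_0\le e^{2\ell}$ and $2^n\ge\ell$, we get $y_n\le C^2e^2$. ∎

To control damage, cut the infinite network after $m$ generations of clusters. Allow arbitrary signals on the feeds at the cut, and arbitrary initial spins at flagged sites. Call a site *exposed* at time $t$ if its spin at that time depends on these choices. Both $\sigma$ and $\rho$ arise from such choices, so every damaged site is exposed.

For a period $P$, consider the following probabilities at the root:

- $e(t)$, of exposure at time $t$;
- $v(t)$, of exposure at one of the times $t,t+P,t+2P,\dots$;
- $U$, of exposure at some time.

They decrease with $m$, and from now on these symbols denote their limits as $m\to\infty$. We have $d(t)\le e(t)\le v(t)$ and $\varepsilon\le U\le P\sup_t v(t)$. A spin at time $t$ is a function of at most $4^t$ initial spins, so $e(t)\le4^t\varepsilon$.

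**Lemma 6.** *Suppose $w_P(t)\le w$ for $t\ge t_0$, and put $g=\max\{\Lambda+24w,(\Lambda+24w)^2\}$. Then for $t\ge t_0+2$, with $x=\max(v(t-1),v(t-2))$,*

$$v(t)\le gx-x^2/100+C\eta^2U.$$

*Proof.* We argue at finite $m$ and then let $m\to\infty$. Take a site of a simple cluster, and suppose that exactly $k$ of its inputs are exposed somewhere along the preceding progression of times. If $k=0$, the site is not exposed along its own progression.

If none of the other inputs is $P$-restless, they hold fixed values along the progression for all choices. The site is then exposed with conditional probability at most $\alpha_k$.

In the remaining case, one input is exposed and a different one is restless. There are 12 ordered pairs of inputs, the inputs are independent, and each is restless with probability at most $\max(1,\Lambda)w\le2w$. So (11) holds with $\Lambda+24w$ in place of $\Lambda$.

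The root of a complex cluster can be exposed only if a site of the cluster is flagged or a feed is exposed at some time. By (2) this contributes at most $C\eta^2(\varepsilon+U)\le 2C\eta^2U$. ∎

### Proof of (b)

Take $P=Q^n$ and $w=C\Theta$, as in Lemma 5, and let $V=\sup_tv(t)$. The time $t_0$ does not depend on $\varepsilon$, so exposure before time $t_0+2$ has probability at most $C'\varepsilon$. Lemma 6 and $U\le PV$ give

$$V^2/100\le(\Lambda-1+C\Theta)\,V+C'\varepsilon.\tag{12}$$

Under the hypothesis of (b), we have $\Lambda-1\le-c\eta^2\ell^{20}$ and $\Theta=o(\eta^2\ell^{20})$. The coefficient of $V$ on the right is therefore negative. So $d(t)\le V\le C'\varepsilon$ for all $t$, and $\psi=0$.

The same argument without flags gives $U=0$. Hence, with probability tending to 1 as $m\to\infty$, the first $m$ generations determine the entire history of $\sigma_o$, whatever signals enter at the cut. This also holds for $\rho_o$, which has the same law. The coupling of Section 2 now yields

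$$\sup_t|d_N(t)-d(t)|\to0\qquad(N\to\infty).\tag{13}$$

Thus $\chi\le C'$. ∎

## 5 Critical Exponents

### Proof of (c)

If $p\le p_*+c_1$, then (12) gives $\psi\le C\Theta\le C(p-p_*)$. For larger $p$ the upper bound is trivial.

For the lower bound use (3) with $\kappa=(\lambda-1)/6\ge c(p-p_*)$. Then $\lambda(1-2\kappa)\ge1+2\kappa$, and $\kappa/\eta^2$ is large. Simple clusters alone give

$$d(t)\ge(1+\kappa)\min\big(d(t-1),d(t-2),\kappa\big).$$

By (6), $\liminf_t d(t)$ is positive. It must therefore be at least $\kappa$. ∎

### Proof of (d)

Put $\delta=1-\lambda$, which is comparable to $p_*-p$. In the range of (d) we have $\Lambda=\lambda$, and the cap $\kappa=\delta$ is admissible. By (13), it suffices to estimate $d(t)$ for small $\varepsilon$ and large $t$.

*Lower bound.* Let $a(t)$ be the probability that the root is damaged at an odd number of the nonnegative times $t,t-2,t-4,\dots$. Lemma 1 applies to the positive times in this list. For even $t$, the site's own independent flag is added modulo 2. This turns a lower bound $x\le\kappa$ into $\varepsilon+(1-2\varepsilon)x\ge x+\varepsilon/2$.

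So $a$ satisfies (4), with $s(t)\ge\varepsilon/4$ at even times. Lemma 2 with $\tau=1$ gives $a(t)\ge c\varepsilon/\delta$ for large $t$.

The damage of an accumulator at time $t+1$ is the sum modulo 2 of one independent flag and the damage of its feed at times $t,t-2,\dots$. The source for $d$ is therefore at least $c\eta^2\varepsilon/\delta$. Lemma 2 with $\tau=0$ gives $d(t)\ge c\eta^2\varepsilon/\delta^2$ for large $t$.

*Upper bound.* Take $P=1$, so that $w_1$ and $v$ are nonincreasing. By (11),

$$w_1(t+2)\le w_1(t)-w_1(t)^2/100+256\eta^2.$$

Since $\delta\ge C\eta$, the quantity $1/w_1$ grows by at least $1/200$ every two steps while $w_1\ge\delta/48$. Thus $w_1(t_0)\le\delta/48$ for some $t_0\le C/\delta$. Lemma 6 then gives

$$v(t+2)\le(1-\delta/2)\,v(t)+C\eta^2U\qquad(t\ge t_0).\tag{14}$$

Exposure at a single time is also covered by (11), so $e(t)\le\lambda\max(e(t-1),e(t-2))+C\eta^2U$. Consequently

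$$e(t)\le4\varepsilon\lambda^{\lfloor t/2\rfloor}+C\eta^2U/\delta.$$

Insert this bound and (14) into $v(t_0)\le e(t_0)+e(t_0+1)+v(t_0+2)$ and solve for $v(t_0)$. We find

$$U\le\sum_{t<t_0}e(t)+v(t_0)\le\frac{C\varepsilon}\delta+\frac{C\eta^2}{\delta^2}\,U.$$

If $\delta/\eta$ exceeds a large enough constant, this gives $U\le C\varepsilon/\delta$. By (14),

$$\limsup_td(t)\le\lim_tv(t)\le C\eta^2U/\delta\le C\eta^2\varepsilon/\delta^2.\qquad∎$$

The two factors $1/\delta$ have separate origins. One counts the sites reached by the initial pulse. The other counts the sites affected by a loop that has stored it.

## 6 Conclusion

For every fixed $q<1$ close enough to 1, the quenched small-world Kauffman model has a frozen and a chaotic phase, with the transition located by (1). The crossover exponent is 2, and a diverging logarithmic correction is necessarily present. There is an interval of $p$ in which damage spreads although the annealed and eigenvalue criteria predict freezing. At any such $p$, rewiring enough of the remaining short-range inputs freezes the network. The decrease of $p_c$ with $q$ seen in [2] therefore does not continue up to $q=1$.

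Several questions remain open.

- Our proofs do not reach the simulated values $q=0.05$ and $q=0.10$.
- The exponents $\beta=1$ and $\gamma=2$ are established only in the ranges of (c) and (d). The behaviour still closer to $p_c$ may differ.
- In the chaotic phase, $\psi>0$ is proved with $N\to\infty$ taken first. With $t\to\infty$ taken first we have only the weaker bound (10).
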